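\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\def\H{\mathcal{H}}
\def\X{\mathcal{X}}
\def\P{\mathcal{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\td{\,{\rm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Quasilinear wave equation with nonlinear damping]{Large-data well-posedness and global attractor for quasilinear wave equation with nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that friction alone, without viscosity, can prevent all singularities of a quasilinear wave equation in three dimensions. The equation is
$\rho(u)u_{tt}+b(u)u_t^2+g(u_t)+\gamma u_t-\Delta u+f(u)=\phi$
in a bounded domain. It includes a damped form of the variational wave equation of liquid crystals, and the defocusing source $f$ may grow polynomially or exponentially. If $g$ grows like $|u_t|^{m-1}u_t$ with $12/5\le m<3$, every compatible datum in $H^3\times H^2$ has a unique global regular solution. For constant $b$ this holds whenever $2<m<3$. If moreover $\gamma$ exceeds a constant determined by the nonlinearities, there is a global attractor of finite fractal dimension. Subquadratic damping does not prevent blow-up.
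\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study the quasilinear problem
\begin{equation}\label{eq1}
\begin{cases}
\rho(u)u_{tt}+b(u)u_t^2+g(u_t)+\gamma u_t-\Delta u+f(u)=\phi, & (t,x)\in\R_+\times\Omega,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\Omega,\\
u(t,x)=0, & (t,x)\in\R_+\times\p\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^3$ is bounded and smooth, $\phi\in H^1(\Omega)$ and $\gamma\in\R$. The hypotheses are the following.
\begin{itemize}
\item[({\bf R})] The coefficients $\rho,b\in C^2(\R)$ satisfy
\[
0<\rho_0\le\rho\le\rho_1,\qquad |\rho'|+|b|+|b'|\le K.
\]
\item[({\bf G})] The damping $g\in C^2(\R)$ vanishes at $0$ and, for some $2<m<3$,
\[
\lim_{|s|\to\infty}\frac{g'(s)}{|s|^{m-1}}=g_\infty\in(0,\infty),\qquad |g''(s)|\le C(1+|s|)^{m-2}.
\]
\item[({\bf F})] The source $f\in C^2(\R)$ vanishes at $0$ and, for some $\ell,M\ge1$,
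\[
f'+\ell\ge1,\qquad |f''|\le M(f'+\ell),\qquad \liminf_{|s|\to\infty}\frac{f(s)}{s}>-\lambda_1,
\]
where $\lambda_1\le\lambda_2\le\cdots$ are the Dirichlet eigenvalues of $-\Delta$.
\end{itemize}
Thus $g(s)=|s|^{m-1}s$ is allowed. So are $f(s)=\sinh s$ and $f(s)=|s|^{p-1}s-Cs$ for any $p>2$.

For $\rho\equiv1$ and $b\equiv0$ the problem is semilinear. Otherwise the wave speed $c=\rho^{-1/2}$ depends on the solution, and without damping and sources \eqref{eq1} contains three standard models. The choice $b=0$ gives $u_{tt}=c(u)^2\Delta u$. The choice $b=\rho'$ gives the conservation law $\varphi_{tt}=\operatorname{div}(c(\varphi)^2\nabla\varphi)$ in the variable $u=\int_0^\varphi c^2$. The choice $b=\rho'/2$ gives the variational wave equation $\varphi_{tt}=c(\varphi)\operatorname{div}(c(\varphi)\nabla\varphi)$ of \cite{HS,GHZ} in the variable $u=\int_0^\varphi c$. In each case the friction in \eqref{eq1} is a function of $u_t$.

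The well-posedness theory of the semilinear problem asks how fast a source $|u|^p$ may grow for a damping of order $m$. It began with Lions and Strauss \cite{LS}. Feireisl \cite{Fe} reached $p<6m/(m+1)$. Todorova and Yordanov \cite{TY} found that nonlinear damping has a regularizing effect: on $\R^3$, with $m\ge2$, solutions in $H^2\times H^1$ are global for defocusing sources of any power. They also treated energy solutions for $m=5/3$, $p=5$. Liu, Meng, Han and Zhang \cite{LMHZ}, whose paper is our starting point, proved well-posedness in the energy space on bounded domains for $p\le\min\{5,3m\}$, $1<m\le5$. A further range on the torus is covered in \cite{LMZ1}. For higher regularity of radial solutions without a source, see \cite{TUY,WY}.

The long-time behavior of the semilinear problem is also well studied. Raugel \cite{Ra} obtained a global attractor under a large lower bound on $g'$. Later work removed that restriction and addressed regularity and dimension, see \cite{Fe,SYZ,Kh,CL,LN}. In the range $p\le\min\{5,3m\}$, and for nondegenerate damping, the attractor is bounded in $H^2\times H^1$ by \cite{LMHZ} and attracts in that norm by \cite{LMZ2}.

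Much less is known when the principal part is nonlinear. Linear friction gives global smooth solutions for small data \cite{Ma}, but large waves still break \cite{Sl}. The undamped variational wave equation forms cusps \cite{GHZ}. For $u_{tt}=c(u)^2\Delta u$, small solutions in $\R^3$ are global \cite{Li2}, and large data have recently been treated in one dimension with monotone $c$ \cite{Su}. Attractors for large data have been obtained by adding a viscous term such as $-\Delta u_t$ \cite{KZ}. We know of no earlier theorem in which friction gives global regular solutions of a multidimensional quasilinear wave equation for all data.

Our purpose is to prove such a theorem. Consider the condition
\begin{equation}\label{M}
m\ge\tfrac{12}{5}\quad\text{or}\quad b\text{ is constant}.\tag{M}
\end{equation}
The results are these.
\begin{enumerate}
\item Under ({\bf R}), ({\bf G}), ({\bf F}) and \eqref{M}, every compatible datum in $H^3\times H^2$ has a unique global regular solution. Without \eqref{M}, the solution stays regular as long as $u$ itself is bounded, so no shock or cusp can form (Theorem \ref{main}). No smallness is assumed and $\gamma$ is arbitrary.
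\item If \eqref{M} holds and $\gamma\ge\gamma_0$, there is a global attractor of finite fractal dimension, bounded in $H^3\times H^2$ (Theorem \ref{attr}). The constant $\gamma_0$ does not depend on $\Omega$, on $\phi$ or on the data.
\item If $g(s)=o(s^2)$, regular solutions blow up, both for the variational equation and for constant $b\ne0$ (Theorem \ref{blow}). The lower bound $2$ in ({\bf G}) therefore cannot be decreased.
\end{enumerate}

The proof has three steps. A multiplier in the spirit of \cite{TY} bounds the solution in $H^2\times H^1$. This is not enough, because quasilinear wave equations in three dimensions can be ill-posed in that space \cite{Li1}. The second step gains $\sigma$ more derivatives, for any $\sigma<1/(2m)$. Monotonicity of $g$ makes $g(v)$ and $v$ pair positively in $\dot H^s$ only for $s\le1$. By counting level crossings we show that this positivity persists at order $1+\sigma$, with enough margin to absorb the quasilinear terms. The lemma is related in spirit to the Stroock--Varopoulos inequality, to the composition theorem of Bourdaud and Meyer \cite{BM}, and to the level-set functionals of Bourgain and Nguyen \cite{BN}. The third step is a Strichartz estimate for Lipschitz metrics, which loses $1/6$ of a derivative. It uses Tataru's theorem \cite{Ta}, the subdivision of time from \cite{BC,Ta}, and reflection at the boundary as in \cite{BSS}. The gain exceeds the loss exactly when $m<3$.

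Several cases remain open here: $m=2$, $m\ge3$, unbounded growth of $u$ when $2<m<12/5$ and $b$ is not constant, and the attractor for small $\gamma$.

Section 2 collects the inequalities we need. Section 3 proves well-posedness, Section 4 constructs the attractor, and Section 5 treats subquadratic damping.

\section{Preliminaries}
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and scalar product of $L^2$, $\|\cdot\|_q$ for the $L^q$ norm, and $\p=(\p_t,\nabla)$. Let $\H=H^1_0(\Omega)\times L^2(\Omega)$. The phase space is the closed affine subspace
\[
\X=\{(u_0,u_1)\in H^3(\Omega)\times H^2(\Omega):\ u_0,\ u_1,\ \Delta u_0+\phi\in H^1_0(\Omega)\}
\]
with the norm of $H^3\times H^2$.

\begin{Def}[Regular solution]
A regular solution on $[0,T]$ is a function $u\in\bigcap_{j=0}^3C^j([0,T];H^{3-j}(\Omega))$ satisfying \eqref{eq1}.
\end{Def}
Such a function belongs to $C^1([0,T]\times\overline\Omega)$, and the equation forces $(u(t),u_t(t))\in\X$.

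Since $2<m<3$, we can fix $\sigma$ with
\begin{equation}\label{sigma}
\frac16<\sigma<\frac1{2m}<\frac14 .
\end{equation}
For a bounded function $H$ on $(0,\infty)$ with $H(h)=H(0)+O(h^{1/2})$ as $h\to0$, put
\[
\P H=\int_0^\infty\frac{H(0)-H(h)}{h^{1+2\sigma}}\td h .
\]
For two times $0\le\tau<t\le T$ and a function $\psi$ we use the abbreviations
\[
h=t-\tau,\quad \delta\psi=\psi(t)-\psi(\tau),\quad \hat\psi=\frac{\psi(\tau)+\psi(t)}2,\quad \bar\psi=\frac1h\int_\tau^t\psi .
\]
For $\Phi=\Phi(\tau,t,x)$ let
\[
[\Phi](h)=\frac1{h^2}\int_0^{T-h}\!\!\int_\Omega\Phi(\tau,\tau+h,x)\td x\td\tau\quad(h<T),\qquad [\Phi](h)=0\quad(h\ge T).
\]
Whenever $\P[\Phi]$ is defined,
\begin{equation}\label{fp}
\P[\Phi]=\lim_{\eps\to0}\Big(\frac{\eps^{-2\sigma}}{2\sigma}[\Phi](0)-\int_\Omega\iint_{t-\tau>\eps}\frac{\Phi}{h^{3+2\sigma}}\td\tau\td t\td x\Big).
\end{equation}
For example, $\P[(\delta v)^2]\ge0$ by Jensen's inequality, and this quantity measures $1+\sigma$ time derivatives of $v$.

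The function $z=|v|^{1/2}v$ satisfies
\begin{equation}\label{chord}
|v(\theta)|^{1/2}|v(\theta')-v(\theta)|\le C|z(\theta')-z(\theta)| .
\end{equation}
Hence $\max_{[\tau,t]}|v|\,(\delta v)^2\le Ch\int_\tau^t|v|v_t^2$. Because $\sigma<1/4$, it follows that
\begin{equation}\label{small}
|\Phi|\le B\min\{h^{1/2},1\}\max_{[\tau,t]}|v|\,(\delta v)^2
\ \Longrightarrow\
|\P[\Phi]|\le CB\int_0^T\!\!\int_\Omega|v|v_t^2 .
\end{equation}

\begin{lemma}[Level crossings]\label{cross}
Let $y\in C^1[0,T]$ and let $k(\theta,\eta,\eta')\ge0$ be continuous. Let $\nu\ge0$ satisfy $\int_0^\infty h\nu(h)\td h<\infty$, and put $\mathcal K(l)=\int_l^\infty(h-l)\nu(h)\td h$. Define
\[
\Psi(\tau,t)=\iint\min_{\theta\in[\tau,t]}k(\theta,\eta,\eta')\td\eta\td\eta',
\]
the integral being over all $\eta<\eta'$ between $y(\tau)$ and $y(t)$. Then
\[
\iint_{\tau<t}\Psi\,\nu(h)\td\tau\td t\le
\int_0^T\!\!\iint_{\eta<y(\theta)<\eta'}k\,\frac{|y'(\theta)|}{\eta'-\eta}\,\mathcal K\Big(\frac{\eta'-\eta}{|y'(\theta)|}\Big)\td\eta\td\eta'\td\theta ,
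\]
where the last integrand is $0$ if $y'(\theta)=0$.
\end{lemma}
\begin{proof}
Fix $\eta<\eta'$ and let $l=\eta'-\eta$. Call an interval $J$ a crossing if $y$ takes the two values $\eta,\eta'$ at its ends and $\eta<y<\eta'$ inside it. Crossings have disjoint interiors. If $\eta,\eta'$ lie between $y(\tau)$ and $y(t)$, then $[\tau,t]$ contains a crossing. Also $\iint_{[\tau,t]\supset J}\nu(h)\td\tau\td t\le\mathcal K(|J|)$. So the pair $(\eta,\eta')$ contributes at most $\sum_J\mathcal K(|J|)\min_Jk$ to the left side.

On a crossing, $l_J=\int_J|y'|\ge l$. The mean of $l/|y'|$ for the probability measure $|y'|\td\theta/l_J$ is therefore at most $|J|$. Since $\mathcal K$ is convex and nonincreasing, Jensen's inequality gives
\[
\mathcal K(|J|)\le\frac1{l}\int_J\mathcal K\Big(\frac l{|y'|}\Big)|y'|\td\theta .
\]
Sum over $J$ and integrate in $\eta,\eta'$.
\end{proof}

The next lemma is the source of the gain of regularity.

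\begin{lemma}[Monotonicity of order $1+\sigma$]\label{mono}
Assume {\rm({\bf G})} and let $L\ge0$. There is $\gamma_*=\gamma_*(g,L,\sigma)$ with the following property. Let $v\in\bigcap_{j=0}^2C^j([0,T];H^{2-j}(\Omega))$, and let $\mu\in C([0,T]\times\overline\Omega)$ satisfy $|\mu|\le L$ and $|\delta\mu|\le B\min\{h^{1/2},1\}$. Then
\begin{equation}\label{monoineq}
\P\big[\delta g(v)\,\delta v+(\gamma_*+\mu(\tau)\hat v)(\delta v)^2+L|\delta v|^3\big]\ge-CB\int_0^T\!\!\int_\Omega|v|v_t^2 .
\end{equation}
\end{lemma}
\begin{proof}
The left side is defined, since $\|\delta v\|_\infty=O(h^{1/2})$ by Agmon's inequality and $\|\delta v/h-v_t(\tau)\|=O(h)$.

(i) {\it Reduction to a pointwise inequality.} Choose $\gamma_1$ so that $a(s)=g'(s)+\mu s+\gamma_1\ge0$ for all $s\in\R$ and $|\mu|\le L$. Put
\[
k_1(s,s')=a(s)+a(s')+6L|s'-s|,\qquad k_2=2 .
\]
Take $\mu=\mu(\tau,x)$ and integrate these kernels over the pairs $s<s'$ between $v(\tau)$ and $v(t)$. The results are
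\[
\Phi_1=\delta g(v)\,\delta v+(\gamma_1+\mu(\tau)\hat v)(\delta v)^2+L|\delta v|^3,\qquad \Phi_2=(\delta v)^2 .
\]
If $k_1$ is first minimized over $\mu=\mu(\theta,x)$, $\theta\in[\tau,t]$, its integral decreases by at most $\Phi_0=B\min\{h^{1/2},1\}\max_{[\tau,t]}|v|\,(\delta v)^2$.

Let $\alpha=1-1/m$ and $\omega(\eta)=\min\{1,|\eta|^{-\alpha}\}$. Define diffeomorphisms of $\R$ by $\Theta_1'=\omega$, $\Theta_2'=\omega^{1/2}$ and $\Theta_j(0)=0$. Set
\[
y_j=\Theta_j^{-1}(v),\qquad \tilde k_j(\eta,\eta')=k_j(\Theta_j(\eta),\Theta_j(\eta'))\,\Theta_j'(\eta)\Theta_j'(\eta').
\]
The kernels $\tilde k_j$ are nonnegative, bounded and locally Lipschitz, uniformly in $\mu$. For almost every $x$, apply Lemma \ref{cross} to $y_j(\cdot,x)$ and $\tilde k_j$, with $\nu=h^{-3-2\sigma}1_{h>\eps}$.

On the right side of that lemma, first replace $\tilde k_j(\eta,\eta')$ by $\tilde k_j(y_j,y_j)$. Since $\int_0^\infty\mathcal K=\eps^{-2\sigma}/(4\sigma)$, the result after integration in $x$ is
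\[
\frac{\eps^{-2\sigma}}{4\sigma}\int_0^T\!\!\int_\Omega k_j(v,v)v_t^2=\frac{\eps^{-2\sigma}}{2\sigma}[\Phi_j](0).
\]
This is the divergent term in \eqref{fp}. In the remainder, $\mathcal K(l)$ increases to $c_\sigma l^{-1-2\sigma}$ as $\eps\to0$, with $c_\sigma>0$. Its integrand is bounded by $C\min\{l,1\}l^{-2-2\sigma}|v_t|^{2+2\sigma}$, where $l=\eta'-\eta$. Dominated convergence gives
\begin{equation}\label{twoW}
\begin{aligned}
\P[\Phi_1-\Phi_0]&\ge c_\sigma\int_0^T\!\!\int_\Omega W_1(y_1)|\p_ty_1|^{2+2\sigma},\\
\P[\Phi_2]&\ge c_\sigma\int_0^T\!\!\int_\Omega W_2(y_2)|\p_ty_2|^{2+2\sigma},
\end{aligned}
\end{equation}
where
\[
W_j(y)=\iint_{\eta<y<\eta'}\frac{\tilde k_j(y,y)-\tilde k_j(\eta,\eta')}{(\eta'-\eta)^{2+2\sigma}}\td\eta\td\eta' .
\]
The function $W_1$ also depends on the parameter $\mu$. Both $W_j$ are continuous.

(ii) {\it $W_2$ is positive.} The substitution $\zeta\mapsto1/\zeta$ on $|\zeta|>1$ shows that
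\begin{equation}\label{cstar}
c_*:=\int_\R\frac{1-|\zeta|^{-\alpha}}{|1-\zeta|^{1+2\sigma}}\td\zeta
=\int_{-1}^1\frac{(1-|\zeta|^\alpha)(|\zeta|^{2\sigma-1}-|\zeta|^{-\alpha})}{|1-\zeta|^{1+2\sigma}}\td\zeta>0 .
\end{equation}
The sign comes from $2\sigma-1<-\alpha$, that is, from $\sigma<1/(2m)$. Now $\tilde k_2(\eta,\eta')\le\omega(\eta)+\omega(\eta')$, with equality on the diagonal. Hence
\[
W_2(y)\ge\frac1{1+2\sigma}\int_\R\frac{\omega(y)-\omega(\eta)}{|y-\eta|^{1+2\sigma}}\td\eta .
\]
For $|y|\le1$ the integral is positive, because $\omega(y)=\max\omega$. For $|y|\ge1$ it is at least $c_*|y|^{-\alpha-2\sigma}$, because $\omega(\eta)\le|\eta|^{-\alpha}$.

(iii) {\it $W_1$ is positive at infinity.} With $k^y(\zeta,\zeta')=|y|^\alpha\tilde k_1(y\zeta,y\zeta')$ we have
\[
|y|^{\alpha+2\sigma}W_1(y)=\iint_{\zeta<1<\zeta'}\frac{k^y(1,1)-k^y(\zeta,\zeta')}{(\zeta'-\zeta)^{2+2\sigma}}\td\zeta\td\zeta' .
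\]
Note that $|\Theta_1(\eta)|\sim m|\eta|^{1/m}$ at infinity. By ({\bf G}), for large $|y|$ the functions $k^y$ are uniformly Lipschitz near $(1,1)$ and bounded by $C(|\zeta|^{-\alpha}+|\zeta'|^{-\alpha})$. As $|y|\to\infty$ they converge almost everywhere, uniformly in $\mu$, to
\[
g_\infty m^{m-1}(|\zeta|^{-\alpha}+|\zeta'|^{-\alpha}).
\]
The terms containing $\mu$ and $L$ disappear in the limit because $m>2$. Therefore $|y|^{\alpha+2\sigma}W_1(y)\to g_\infty m^{m-1}c_*/(1+2\sigma)>0$.

So the first integrand in \eqref{twoW} can be negative only when $v$ lies in a fixed compact set. There it is at least $-C|v_t|^{2+2\sigma}$, while the second is at least $c|v_t|^{2+2\sigma}$. Hence $\P[\Phi_1-\Phi_0+\gamma_2\Phi_2]\ge0$ for some $\gamma_2=\gamma_2(g,L,\sigma)$. Take $\gamma_*=\gamma_1+\gamma_2$ and apply \eqref{small} to $\Phi_0$.
\end{proof}

Finally we recall Tataru's Strichartz estimate \cite[Theorem 1.1]{Ta}. It is stated here for an arbitrary time interval, which follows from the unit interval by scaling.

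\begin{lemma}[Strichartz estimate]\label{tataru}
Let $P=\p_t^2-\sum A^{ij}(t,x)\p_i\p_j$ on $J\times\R^3$, where $A$ is symmetric with eigenvalues in $[1/C_0,C_0]$ and
\[
\|\p A\|_{L^1(J;L^\infty)}+|J|\,\|\p^2A\|_{L^1(J;L^\infty)}\le C_0 .
\]
If $2<r<\infty$ and $1/q+1/r=1/2$, then
\[
\||\nabla|^{2/r}\psi\|_{L^q(J;L^r)}\le C(C_0,r)\big(\|\p\psi\|_{L^\infty(J;L^2)}+\|P\psi\|_{L^1(J;L^2)}\big).
\]
\end{lemma}

\section{Well-posedness of solutions}
Throughout Sections 3 and 4 we assume ({\bf R}), ({\bf G}) and ({\bf F}). The estimates are arranged so that they also serve for the attractor.

Let $C_*\ge1+8K$ be a large constant depending only on $\rho_1,K,M$. A few further lower bounds on it appear in the proofs. Choose $\gamma_0$ such that
\begin{equation}\label{gamma0}
g'(s)+\gamma_0\ge C_*(1+|s|)\quad(s\in\R),\qquad \gamma_0\ge\gamma_*(g,3K,\sigma)+1 .
\end{equation}
Set $G(s)=g(s)+\max\{\gamma,\gamma_0\}s$ and $\kappa=(\gamma_0-\gamma)_+$. We write
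\[
v=u_t,\qquad w=u_{tt},\qquad v_*=1+|v|,
\]
so that $G'(v)\asymp v_*^{m-1}$. The equation and its first two time derivatives are
\begin{gather}
\rho w+bv^2+G(v)-\Delta u+f(u)=\phi+\kappa v,\label{e0}\\
(\rho w+bv^2)_t+G'w-\Delta v+f'v=\kappa w,\label{e1}\\
\rho w_{tt}+\big(G'+2(\rho'+b)v\big)w_t-\Delta w+\mathcal R=\kappa w_t,\label{e2}
\end{gather}
where
\[
\mathcal R=(\rho'+2b+G'')w^2+(\rho''+5b')v^2w+b''v^4+f'w+f''v^2 .
\]

\subsection{Local existence and uniqueness}

\begin{lemma}[Local solution]\label{local}
Every datum in $\X$ has a unique regular solution on some interval $[0,T_0]$. The time $T_0$, and a bound for the solution on $[0,T_0]$, depend only on a bound for the norm of the datum. Two regular solutions on $[0,T]$ satisfy
\begin{equation}\label{lip}
\|(u-\tilde u,u_t-\tilde u_t)(t)\|_\H\le C\|(u-\tilde u,u_t-\tilde u_t)(0)\|_\H,
\end{equation}
where $C$ depends on $T$ and on their bounds in $\X$.
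\end{lemma}
\begin{proof}
The difference $\xi=u-\tilde u$ solves
\begin{equation}\label{diff}
\rho(u)\xi_{tt}+\beta\xi_t-\Delta\xi=\mathcal R_0,\qquad
\beta=\int_0^1G'(\tilde v+\theta\xi_t)\td\theta-\kappa+b(u)(v+\tilde v).
\end{equation}
Here $\beta$ is bounded and $|\mathcal R_0|\le C(1+|\tilde w|)|\xi|$, so that $\|\mathcal R_0\|\le C\|\xi\|_3$. Testing with $\xi_t$ gives \eqref{lip}.

Existence follows by Galerkin's method. Let $\phi^*\in H^3\cap H^1_0$ solve $-\Delta\phi^*=\phi$, and let $P_n$ project onto the first $n$ eigenfunctions. Seek $u^n\in\phi^*+P_nL^2$ solving the projection of \eqref{e0}, with data $(\phi^*+P_n(u_0-\phi^*),P_nu_1)$. These data are bounded in $\X$.

Let $\Pi_n$ be the projection onto $P_nL^2$ that is orthogonal for the weight $\rho(u^n(0))$. Then $w^n(0)$ is the image under $\Pi_n$ of a bounded sequence in $H^1_0$. Since
\[
\|\nabla(\Pi_n-P_n)\psi\|\le\lambda_n^{1/2}\|\Pi_n(\psi-P_n\psi)\|\le C\|\nabla\psi\|,
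\]
$w^n(0)$ is bounded in $H^1_0$. By \eqref{e1}, $w^n_t(0)$ is bounded in $L^2$.

Put $Z=\|u^n\|_{H^2}^2+\|\nabla v^n\|^2+\|\nabla w^n\|^2+\int_\Omega\rho|w_t^n|^2$. The projection of \eqref{e1} gives $\|\Delta v^n\|\le Q(Z)$, where $Q$ denotes increasing functions independent of $n$. Hence $\|v^n\|_\infty+\|\mathcal R\|\le Q(Z)$. Testing the projection of \eqref{e2} with $w^n_t$ gives $Z'\le Q(Z)$.

By compactness we get a solution on a fixed interval with $u,v\in L^\infty H^2$, $w\in L^\infty H_0^1$ and $w_t\in L^\infty L^2$. Then $u\in L^\infty H^3$ by \eqref{e0}. Now \eqref{e2} is a linear wave equation for $w$, with Lipschitz leading coefficient and all other terms in $L^\infty L^2$. By linear theory \cite{LM}, $(w,w_t)$ is continuous in $\H$ and the energy identity holds. The remaining continuity follows from \eqref{e1} and \eqref{e0}.
\end{proof}

\subsection{Energy estimates}
Let $f_1=f'(u)+\ell\ge1$, and define the dissipation rates
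\[
d=\int_\Omega G(v)v\td x,\qquad D=\int_\Omega\big(G'(v)w^2+v_*|\nabla v|^2+f_1v^2\big)\td x .
\]
Our first goal is a bound of the form
\begin{equation}\label{H2}
\sup_I\big(\|u\|_{H^2}+\|v\|_{H^1}+\|w\|\big)+\int_ID\td t\le R
\end{equation}
on a time interval $I$.

\begin{lemma}[Estimate in $H^2\times H^1$]\label{energy}
Let $u$ be a regular solution on $I=[0,T)$, $T<\infty$. Suppose that \eqref{M} holds, or that $|u|\le A_0$. Then \eqref{H2} holds, with $R$ depending only on $T$, on the norm of the datum and, in the second case, on $A_0$.
\end{lemma}
\begin{proof}
Let $F(s)=\int_0^sf$ and $E=\int_\Omega(\frac12\rho v^2+\frac12|\nabla u|^2+F(u)-\phi u)$. By ({\bf F}), $E\ge c\|(u,v)\|_\H^2-C$. Test \eqref{e0} with $v$. Since $|\frac12\rho'-b||v|^3\le\frac12G(v)v$,
\begin{equation}\label{E0}
E'+\tfrac12d\le\kappa\|v\|^2 .
\end{equation}
This bounds $E$ and $\int_Id$.

Next add $\ell v$ to both sides of \eqref{e1}, and test with $w+n(v)$, where $n(s)=s+M|s|s$. With
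\[
E_1=\int_\Omega\Big(\frac{\rho w^2+|\nabla v|^2+f_1v^2}2+(\rho w+bv^2)n(v)+\int_0^v\big(G'n-b(0)s^2n'\big)\td s\Big)\td x
\]
we obtain
\begin{multline*}
E_1'+\int_\Omega\Big(\big(G'+(\tfrac12\rho'+2b)v-\rho n'\big)w^2+n'|\nabla v|^2+f_1vn-\tfrac12f''v^3\Big)\\
=\int_\Omega\Big((b-b(0))v^2n'w-b'v^3w+(\ell v+\kappa w)(w+n)\Big).
\end{multline*}
We have $\int_0^vG'n\ge C_*(v^2+v^4)/4$. For large $C_*$ it follows that
\[
E_1\asymp\int_\Omega\big(w^2+|\nabla v|^2+f_1v^2+|v|^{m+2}\big),
\]
and that the coefficient of $w^2$ on the left is at least $\frac34G'$. By ({\bf F}), $f_1vn-\frac12f''v^3\ge f_1v^2$. The first two terms on the right are bounded by $\frac18G'w^2+C(v^2+|v|^{7-m})$, and they vanish if $b$ is constant. Hence
\begin{equation}\label{E1a}
E_1'+\tfrac12D\le C\kappa E_1+Cd+C_b\int_\Omega|v|^{7-m},
\end{equation}
with $C_b=0$ for constant $b$.

If $m\ge12/5$, then $7-m\le3+2m/3$. By the inequalities of H\"older and Young, and since $\|v\|_9^3\le C\int_\Omega|v||\nabla v|^2$,
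\[
\int_\Omega|v|^{3+2m/3}\le\|v\|_{m+1}^{2(m+1)/3}\|v\|_9\|v\|_6^{4/3}\le\eps D+C_\eps dE_1 .
\]
Under \eqref{M} we therefore have
\begin{equation}\label{E1}
E_1'+cD\le C(\kappa+d)E_1+Cd .
\end{equation}
If instead $|u|\le A_0$, use
\[
\frac{\rm d}{{\rm d}t}\int_\Omega u|v|^{m+1}v=\int_\Omega\big(|v|^{m+3}+(m+2)u|v|^{m+1}w\big)\ge\frac12\int_\Omega|v|^{m+3}-CA_0^2D .
\]
As $7-m<m+3$, inequality \eqref{E1} then holds for the equivalent functional $E_1-\eps\int_\Omega u|v|^{m+1}v$, with $\eps=\eps(A_0)$ small.

Gronwall's inequality now bounds $E_1$ and $\int_ID$. In particular $G(v)$ is bounded in $L^2$. Testing \eqref{e0} with $-\Delta u$ and using $f'\ge-\ell$ bounds $\|\Delta u\|$.
\end{proof}

In the next three lemmas, $u$ is a regular solution satisfying \eqref{H2} on an interval $I$, which may be unbounded, and $h_0\in(0,1]$ is fixed. \emph{Constants may depend on $R$ and $h_0$, but not otherwise on $u$ or $I$.} Put $U=(w,\nabla v)$. Agmon's inequality, \eqref{e0}, \eqref{e1} and $\|v_*^2\psi\|\le C\|\psi\|_6$ give
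\begin{gather}
\|\delta u\|_\infty\le C\min\{h^{1/2},1\},\qquad \|\delta\Delta u\|\le C(\|\delta U\|+h^{1/2}),\label{holder}\\
\|u\|_{H^3}+\|v\|_{H^2}\le C(1+\|w_t\|+\|\nabla w\|).\label{elliptic}
\end{gather}

\subsection{The fractional estimate}
We measure the time regularity of $U$ by its variance $V(\tau,t)=h^{-1}\int_\tau^t\|U-\bar U\|^2$. Let
\begin{gather*}
Y^-(t)=\int_0^{h_0}\frac{V(t-h,t)}{h^{1+2\sigma}}\td h,\qquad
Y^+(t)=\int_0^{h_0}\frac{V(t,t+h)}{h^{1+2\sigma}}\td h,\\
\mathcal Y(t_0,t_1)=\iint_{\substack{t_0<\tau<t<t_1\\ t-\tau<h_0}}\frac{V(\tau,t)}{h^{1+2\sigma}}\td\tau\td t,\qquad
D_\sigma(t)=\int_I\frac{D(\theta)}{|t-\theta|^{2\sigma}}\td\theta .
\end{gather*}
Since $4\sigma<1$, Minkowski's inequality gives
\begin{equation}\label{Dsigma}
\|D_\sigma\|_{L^2(t,t+1)}\le C\quad\text{for all }t .
\end{equation}

\begin{lemma}[Gain of $\sigma$ derivatives]\label{frac}
For $t_0,t_1\in I$ with $t_1-t_0\ge h_0$,
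\begin{equation}\label{fracineq}
\begin{aligned}
Y^-(t_1)+\mathcal Y(t_0,t_1)\le C\big(&\kappa\,\mathcal Y(t_0,t_1)+Y^+(t_0)\\
&+D_\sigma(t_0)+D_\sigma(t_1)+t_1-t_0\big).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Translate time so that $[t_0,t_1]=[0,T]$.

(i) {\it An identity for two times.} Write $\|(\psi_0,\psi')\|_\theta^2=\int_\Omega(\rho(u(\theta))\psi_0^2+|\psi'|^2)$. Subtract \eqref{e0} at time $\tau$ from \eqref{e0} at time $t$, and test with $\delta v$. The inertial term is
\[
\delta(\rho w)\,\delta v=(\p_t+\p_\tau)\frac{\rho(\tau)(\delta v)^2}2+\p_t\frac{\delta\rho\,(\delta v)^2}2-\widehat{\rho_t}\,(\delta v)^2 .
\]
Integrate along the line $t-\tau=h$ and divide by $h^2$. This gives
\begin{equation}\label{twotime}
H^--H^++3H+hH'+\big[\delta(G(v)-\kappa v+bv^2+f)\,\delta v-\widehat{\rho_t}(\delta v)^2\big]=0 .
\end{equation}
Here $H=[\frac{\delta\rho}{2h}(\delta v)^2]$. The term $H^-(h)$ is $\frac12\|\bar U\|_T^2$, with the mean taken over $[T-h,T]$, and $H^+(h)$ is $\frac12\|\bar U\|_0^2$, with the mean over $[0,h]$. All terms are set to zero for $h\ge T$.

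By the regularity of $u$, every term except possibly $hH'$ has the form $\text{const}+O(h^{1/2})$. Then so has $hH'$, and its constant is zero because $H$ is bounded. Integration by parts gives $\P(hH')=2\sigma\P H$. Therefore
\begin{equation}\label{ident}
\P H^-+\P[\Phi]=\P H^+,
\end{equation}
where
\[
\Phi=\delta(G(v)-\kappa v+bv^2+f)\,\delta v+\Big(\frac{3+2\sigma}2\,\overline{\rho_t}-\widehat{\rho_t}\Big)(\delta v)^2 .
\]

(ii) {\it The terms at the ends.} Let $e(\theta)=\|U(\theta)\|_\theta^2$. Testing \eqref{e1} with $w$ shows $|e'|\le C(1+D)$. On $[T-h,T]$ we have
\[
\|\bar U\|_T^2=\overline{\|U\|_T^2}-\overline{\|U-\bar U\|_T^2},
\]
and $\|U(\theta)\|_T^2=e(\theta)+O(h^{1/2})$ by \eqref{holder}. So for $h\le h_0$,
\[
H^-(0)-H^-(h)\ge cV(T-h,T)-Ch^{1/2}-C\int_{T-h}^TD .
\]
The same computation bounds $H^+(0)-H^+(h)$ from above. Hence
\begin{equation}\label{ends}
\P H^-\ge cY^-(T)-C(1+D_\sigma(T)),\qquad \P H^+\le C(Y^+(0)+1+D_\sigma(0)).
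\end{equation}

(iii) {\it The nonlinear terms.} We have $\rho_t=\rho'(u)v$ and
\[
\delta(bv^2)\,\delta v=2\hat b\hat v(\delta v)^2+\tfrac13\delta b\,\delta(v^3)+\tfrac16\delta b\,(\delta v)^3 .
\]
Put $\mu=(\frac12+\sigma)\rho'(u)+2b(u)$, so that $|\mu|\le2K$. Freezing $\rho'(u)$ and $b(u)$ at time $\tau$ and using \eqref{holder}, we get
\[
\Phi=\delta G(v)\,\delta v+(\mu(\tau)\hat v-\kappa)(\delta v)^2+\Phi_a+\Phi_b+\Phi_c,
\]
with
\begin{gather*}
|\Phi_a|\le2K|\bar v-\hat v|(\delta v)^2,\qquad
|\Phi_b|\le C\min\{h^{1/2},1\}\max_{[\tau,t]}|v|\,(\delta v)^2,\\
\Phi_c=\delta f\,\delta v+\tfrac13\delta b\,\delta(v^3).
\end{gather*}

By \eqref{small}, $|\P[\Phi_b]|\le C$. Next,
\[
|\bar v-\hat v|(\delta v)^2\le\frac2h\int_\tau^t\big(|v(\theta)-v(\tau)|^3+|v(t)-v(\theta)|^3\big)\td\theta .
\]
This gives $|[\Phi_a](h)|\le8Kh^{-3}\int_0^hl^2[|\delta v|^3](l)\td l$. Both brackets vanish at $0$, so by Fubini's theorem
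\[
\P[\Phi_a]\ge-\frac{8K}{3+2\sigma}\int_0^\infty\frac{[|\delta v|^3](l)}{l^{1+2\sigma}}\td l\ge\P[3K|\delta v|^3].
\]

The term $\Phi_c$ is a sum of products $\delta\psi_1\delta\psi_2$, with $(\psi_1,\psi_2)=(f(u),v)$ or $(b(u),v^3/3)$. For these,
\[
[\delta\psi_1\delta\psi_2](h)=\int_0^{T-h}\!\!\int_0^1\!\!\int_0^1\la\p_t\psi_1(\tau+sh),\p_t\psi_2(\tau+s'h)\ra\td s\td s'\td\tau ,
\]
and the scalar product is bounded. If $s$ is replaced by $s'$, the right side becomes its value at $h=0$ plus $O(h)$. By \eqref{holder}, the error made in this replacement is at most
\[
CTh^{1/2}+C\sup_{|l|\le h}\iint v_*^2|w||v^l-v|\td x\td\theta,
\]
where $v^l=v(\cdot+l)$ and the times $\theta,\theta+l$ lie in $[0,T]$. We have $\iint v_*w^2\le C$. Moreover $z=|v|^{1/2}v$ satisfies $\iint|\p z|^2\le C$. So \eqref{chord} gives
\[
\iint v_*^3|v^l-v|^2\le CTh^2+C\int\|v\|_6^2\|z^l-z\|\,\|z^l-z\|_6\td\theta\le CTh\qquad(h\le1).
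\]
By the Cauchy--Schwarz inequality the error is $O(Th^{1/2})$. Hence $|\P[\Phi_c]|\le CT$.

Lemma \ref{mono} with $L=3K$, together with \eqref{gamma0}, now yields
\begin{equation}\label{bulk}
\P[\Phi]\ge(1-\kappa)\P[(\delta v)^2]-CT .
\end{equation}

(iv) {\it Comparison with $\mathcal Y$.} Let $\mathcal Y_w\le\mathcal Y(0,T)$ be defined like $\mathcal Y(0,T)$, with $w$ in place of $U$. Since $(\delta v/h)^2=\overline{w^2}-\overline{(w-\bar w)^2}$,
\begin{equation}\label{Yw}
\P[(\delta v)^2]=\mathcal Y_w+O(T).
\end{equation}
Along $t-\tau=h$ we have $\|\nabla\delta v\|^2=\la\delta\Delta u,\delta w\ra-\frac{\rm d}{{\rm d}\tau}\la\delta\Delta u,\delta v\ra$. With \eqref{holder} this gives
\[
\int_0^{T-h}\|\delta U\|^2\td\tau\le C\int_0^{T-h}\|\delta w\|^2\td\tau+CTh .
\]
Also, for $h\le h_0$,
\[
\int_0^{T-h}V(\tau,\tau+h)\td\tau=\int_0^h\frac{h-l}{h^2}\int_0^{T-l}\|U(\theta+l)-U(\theta)\|^2\td\theta\td l+O(h),
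\]
and the same formula holds for $w$. Hence $\mathcal Y(0,T)\le C(\mathcal Y_w+T)$. Combining this with \eqref{ident}, \eqref{ends}, \eqref{bulk} and \eqref{Yw} proves \eqref{fracineq}.
\end{proof}

\subsection{The space-time estimate}
Put
\[
\Lambda(t)=1+\|\p u(t)\|_\infty,\qquad \Lambda_\eps(t)=1+\|\p u(t)\|_{C^\eps(\overline\Omega)} .
\]

\begin{lemma}[Space-time estimate]\label{spacetime}
There is $\eps=\eps(m,\sigma)>0$ with the following property. If $[t_1-2h_0,t_1]\subset I$ and $J=[t_1-h_0,t_1]$, then $\|\Lambda_\eps\|_{L^2(J)}$ is bounded in terms of $R$, $h_0$ and $\|Y^-\|_{L^2(J)}$ only.
\end{lemma}
\begin{proof}
Fix $\sigma'\in(1/6,\sigma)$.

(i) {\it Regularity in space.} We claim that
\begin{equation}\label{space}
\|\p^2u(t)\|_{H^{\sigma'}}\le CB,\qquad B=1+Y^-(t)^{1/2},\quad t\in J .
\end{equation}
The function $hV(t-h,t)$ is nondecreasing in $h$. So $V(t-h,t)\le Ch^{2\sigma}Y^-(t)$ for $h\le h_0/2$. Comparing the means of $U$ over dyadic intervals ending at $t$, we obtain
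\[
\frac1h\int_{t-h}^t\|U(\theta)-U(t)\|\td\theta\le Ch^\sigma B .
\]
Let $\psi^{(h)}=\int\zeta(s)\psi(t-hs)\td s$, where $\zeta\in C_c^\infty(0,1)$ has integral one. Then $\|U(t)-U^{(h)}\|\le Ch^\sigma B$. Apply the formula
\[
(\psi_t)^{(h)}=h^{-1}\int\zeta'(s)\big(\psi(t-hs)-\psi(t)\big)\td s
\]
to $\psi=\nabla v$ and $\psi=\Delta u$. With \eqref{holder} it gives $\|\nabla w^{(h)}\|+\|\Delta v^{(h)}\|\le Ch^{\sigma-1}B$. Thus $U(t)$ has norm at most $CB$ in $(L^2,H^1)_{\sigma,\infty}\subset H^{\sigma'}$.

Now replace $(v,w)$ by $(v^{(h)},w^{(h)})$ in the expression for $\Delta u(t)$ given by \eqref{e0}. This changes it by $O(h^\sigma B)$ in $L^2$, and the result is $O(h^{\sigma-1}B)$ in $H^1$. So $\|\Delta u(t)\|_{H^{\sigma'}}\le CB$, and \eqref{space} follows by elliptic regularity.

We also need the bound
\begin{equation}\label{D1}
\int_JD_1\td t\le C,\qquad D_1=\int_\Omega G'(v)|\p v|^2\td x .
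\end{equation}
The part containing $w$ is covered by \eqref{H2}. For the rest,
\[
\int_\Omega G'|\nabla v|^2=\frac{\rm d}{{\rm d}t}\Big(\frac12\|G(v)\|^2-\la\Delta u,G(v)\ra\Big)+\la\Delta u-G(v),G'w\ra .
\]
By \eqref{e0}, the last term is at most $CD+C\int_\Omega G'(v_*^4+\phi^2)\le C(D+1)$.

(ii) {\it Reflection at the boundary.} The function $u-\phi^*$ satisfies
\[
(\p_t^2-\rho^{-1}\Delta)(u-\phi^*)=-\rho^{-1}(bv^2+G(v)-\kappa v+f),
\]
and the right side vanishes on $\p\Omega$. In boundary normal coordinates $(x',x_3)$,
\[
\Delta=\Delta_0+\sum_{i\le3}\beta^i\p_i,\qquad \Delta_0=\p_3^2+\sum_{i,j\le2}\mathsf g^{ij}\p_i\p_j .
\]
Take a cutoff $\chi$ in the chart that is independent of $x_3$ near $x_3=0$, and put
\[
u^\sharp=\chi\,e^{x_3\beta^3(x',0)/2}(u-\phi^*),\qquad \mathcal F=(\p_t^2-\rho^{-1}\Delta_0)u^\sharp .
\]
The exponential factor makes the coefficient of $\p_3(u-\phi^*)$ in $\mathcal F$ vanish at $x_3=0$. So $\mathcal F=0$ there, and then $\p_3^2u^\sharp=0$ there as well.

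Extend $u^\sharp$ and $\mathcal F$ oddly in $x_3$, and the coefficients evenly. The extensions of $u^\sharp$ and $\mathcal F$ remain in $H^3$ and $H^1$. After patching the coefficients to the identity matrix away from the support, we have $Pu^\sharp=\mathcal F$ on $J\times\R^3$. Here $P=\p_t^2-\sum A^{ij}\p_i\p_j$, the matrix $A$ is uniformly elliptic, and $\|\p A\|_\infty\le C\Lambda$. Interior charts are treated in the same way, without reflection.

Let $\psi$ be any component of $\p u^\sharp$. Differentiating $Pu^\sharp=\mathcal F$, and using \eqref{space} and $\sigma'<1/2$, we find
\begin{equation}\label{Ppsi}
\|P\psi\|\le C\big(\Lambda+\Lambda^{(m-1)/2}D_1^{1/2}\big),\quad \|\p\psi\|\le C,\quad \|\p\psi\|_{H^{\sigma'}}^2\le C(1+Y^-).
\end{equation}

(iii) {\it Dyadic estimate.} Let $X=\|\Lambda\|_{L^2(J)}$, which is finite. From now on constants may depend on $\|Y^-\|_{L^2(J)}$. Let $\psi_N$ be the Littlewood--Paley piece of $\psi$ at spatial frequency $N\ge1$. The commutator of $P$ with this projection, applied to $\psi$, has norm at most $C\|\nabla A\|_\infty\|\nabla\psi\|$. So $P\psi_N$ also obeys the first bound in \eqref{Ppsi}.

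Extend $A$ and $\Lambda$ to all times by repeated even reflection. Let $A_N$ be the mollification of $A$ in $(t,x)$ at scale $N^{-2/3}$. Let $\Lambda^N(t)$ be the sum of $\Lambda(t)$ and its mean over $|t'-t|\le N^{-2/3}$. Then $\|\Lambda^N\|_{L^2(J)}\le2X$ and
\[
N^{2/3}\|A-A_N\|_\infty+\|\p A_N\|_\infty+N^{-2/3}\|\p^2A_N\|_\infty\le C\Lambda^N .
\]
Divide $J$ into intervals $J_k$ with $cN^{-1/3}\le\int_{J_k}\Lambda^N\le N^{-1/3}$. Then $|J_k|\le N^{-1/3}$, so $A_N$ satisfies the hypotheses of Lemma \ref{tataru} on each $J_k$. Moreover,
\[
\|(A-A_N)\nabla^2\psi_N\|_{L^1(J_k;L^2)}\le C\sup_{J_k}\|\p\psi_N\|\le C\Big(\inf_{J_k}\|\p\psi_N\|+\int_{J_k}\|P\psi_N\|\Big),
\]
where the second step is the energy inequality for $P$. Lemma \ref{tataru} and Bernstein's inequality give, for any $r\in(2,\infty)$,
\[
\|\psi_N\|_{L^2(J_k;L^\infty)}\le C_rN^{1/r}\Big(\inf_{J_k}\|\p\psi_N\|+\int_{J_k}\|P\psi_N\|\Big).
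\]

We square and sum over $k$. By \eqref{Ppsi},
\[
\sum_k\inf_{J_k}\|\p\psi_N\|^2\le CN^{1/3}\int_J\Lambda^N\|\p\psi_N\|^2\le CN^{1/3-2\sigma'}X .
\]
By H\"older's inequality, $\int_{J_k}\Lambda^{m-1}\le N^{-(3-m)/3}X^{2(m-2)}$. With \eqref{D1} this gives
\[
\sum_k\Big(\int_{J_k}\|P\psi_N\|\Big)^2\le CN^{-1/3}X+CN^{-(3-m)/3}X^{2(m-2)} .
\]
All three powers of $N$ are negative. Taking $r$ large and $\eps$ small, we obtain
\[
\|\psi_N\|_{L^2(J;L^\infty)}\le CN^{-2\eps}(1+X)^\theta,\qquad \theta=\max\{\tfrac12,m-2\}<1 .
\]
Sum over $N$ and over finitely many charts. Since $\phi^*\in C^{1,1/2}(\overline\Omega)$, we arrive at
\[
X\le\|\Lambda_\eps\|_{L^2(J)}\le C(1+X)^\theta .
\]
As $\theta<1$, the lemma follows.
\end{proof}

\subsection{Global existence of the regular solution}

\begin{lemma}[Estimate in $\X$]\label{top}
There are $\vartheta>0$ and a functional $E_2\asymp1+\|w_t\|^2+\|\nabla w\|^2$ such that, on $I$,
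\begin{equation}\label{E2}
(E_2^\vartheta)'+cE_2^\vartheta\le C\kappa E_2^\vartheta+C\Lambda_\eps^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $E_2=C_2+\int_\Omega(\frac12\rho w_t^2+\frac12|\nabla w|^2+\rho ww_t)$, with $C_2=C_2(R)$ large. Testing \eqref{e2} with $w_t+w$ gives
\begin{multline*}
E_2'+\int_\Omega\big(G'+(\tfrac32\rho'+2b)v-\rho\big)w_t^2+\|\nabla w\|^2\\
=\int_\Omega\Big((\kappa w_t-\mathcal R)(w_t+w)-\big(G'+(\rho'+2b)v\big)w_tw\Big).
\end{multline*}
For large $C_*$ the coefficient of $w_t^2$ on the left is at least $\frac12G'$. Also $|\mathcal R|\le C(v_*^{m-2}w^2+v_*^2|w|+v_*^4)$. Since $2<m<3$,
\[
E_2'+cE_2\le C\kappa E_2+C\int_\Omega\Big(1+G'w^2+\frac{\mathcal R^2}{G'}\Big)\le C\kappa E_2+C\int_\Omega(w^4+v_*^7).
\]
By \eqref{e0}, the last integral is at most $C(1+\|\Delta u\|_4^4+\|v\|_{4m}^{4m})$. Interpolation, Agmon's inequality, \eqref{H2} and \eqref{elliptic} give
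\begin{align*}
\|\Delta u\|_4^4&\le C\|u\|_{C^{1,\eps}}^2\|u\|_{H^{3-\eps/2}}^2\le C\Lambda_\eps^2E_2^{1-\eps/2},\\
\|v\|_{4m}^{4m}&\le C\|v\|_\infty^2\|v\|_\infty^{4(m-2)}\le C\Lambda_\eps^2E_2^{m-2}.
\end{align*}
So \eqref{E2} holds with $\vartheta=\min\{\eps/2,3-m\}$.
\end{proof}

\begin{thm}[Global well-posedness]\label{main}
Assume {\rm({\bf R})}, {\rm({\bf G})} and {\rm({\bf F})}, and let $\phi\in H^1(\Omega)$, $\gamma\in\R$ and $(u_0,u_1)\in\X$.
\begin{itemize}
\item[(i)] If \eqref{M} holds, problem \eqref{eq1} has a unique regular solution on $[0,\infty)$. For every $T$ there is an increasing function $Q_T$ such that
\[
\sup_{0\le t\le T}\|(u(t),u_t(t))\|_\X\le Q_T(\|(u_0,u_1)\|_\X).
\]
On bounded subsets of $\X$, the solution map is Lipschitz continuous for the norm of $\H$, and H\"older continuous for the norm of $H^{s}\times H^{s-1}$, $1<s<3$.
\item[(ii)] In general, if the maximal regular solution has a finite lifespan $T^*$, then $u$ is unbounded on $[0,T^*)\times\Omega$.
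\end{itemize}
\end{thm}
\begin{proof}
Choose $h_0\le\min\{1,T_0/2\}$, with $T_0$ from Lemma \ref{local}. Let $T\le T^*$ be finite and larger than $2h_0$. Assume \eqref{M}, or that $u$ is bounded on $[0,T)\times\Omega$. By Lemma \ref{energy}, \eqref{H2} holds on $I=[0,T)$.

The quantities $Y^+(0)$, $D_\sigma(0)$ and $\mathcal Y(0,h_0)$ are bounded by Lemma \ref{local} and \eqref{H2}. Also $\mathcal Y(0,t)=\mathcal Y(0,h_0)+\int_{h_0}^tY^-$. So Lemma \ref{frac} gives
\[
Y^-(t)\le C_T\Big(1+D_\sigma(t)+\int_{h_0}^tY^-\Big),\qquad h_0\le t<T .
\]
By Gronwall's inequality and \eqref{Dsigma}, $Y^-\le C_T(1+D_\sigma)$, which is bounded in $L^2(h_0,T)$. Lemma \ref{spacetime} then bounds $\Lambda_\eps$ in $L^2(h_0,T)$. Lemma \ref{top} and \eqref{elliptic} bound the solution in $\X$ on $[0,T)$. By Lemma \ref{local} it extends beyond $T$.

This proves (ii), and the existence and the bound in (i). The dependence on the data follows from \eqref{lip} and interpolation.
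\end{proof}

\section{Global attractor}
In this section \eqref{M} holds and $\gamma\ge\gamma_0$, so that $\kappa=0$. Theorem \ref{main} defines a semigroup $S(t)(u_0,u_1)=(u(t),u_t(t))$ on $\X$.

\begin{Def}
A global attractor of $S(t)$ is a bounded set $\mathscr A\subset\X$ with $S(t)\mathscr A=\mathscr A$ for all $t\ge0$ such that, for every $1\le s<3$, the set $\mathscr A$ is compact in $H^s\times H^{s-1}$ and attracts each bounded subset of $\X$ in that norm.
\end{Def}
In particular, the attraction holds in $C^1(\overline\Omega)\times C(\overline\Omega)$.

\begin{lemma}[Bounded absorbing set]\label{absorb}
There is a bounded set $\mathscr B_0\subset\X$ such that, for each bounded $B\subset\X$, $S(t)B\subset\mathscr B_0$ for all large $t$.
\end{lemma}
\begin{proof}
Constants that depend on $B$ are written $C_B$. All others are independent of $B$.

(i) {\it The energy.} By \eqref{E0}, $E$ is nonincreasing and $\int_0^\infty d\le C_B$. By ({\bf F}),
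\[
f(s)s\ge F(s)-\tfrac\ell2s^2\quad\text{and}\quad f(s)s\ge-\lambda s^2-C
\]
for some $\lambda<\lambda_1$. Test \eqref{e0} with $u$ and use a convex combination of these two bounds. Since $|\rho'-b|v^2\le|G(v)|$, we get
\[
\frac{\rm d}{{\rm d}t}\la\rho v,u\ra+cE\le C+C\|v\|^2+2\|G(v)\|_{6/5}\|u\|_6\le C+C_B(d+d^{1/2}).
\]
Integrating over $[0,t]$ gives $E(t)\le C+C_Bt^{-1/2}$ for $t\ge1$. So there is $t_1\le C_B$ such that $E\le C$ on $[t_1,\infty)$ and $\int_{t_1}^\infty d\le C$.

(ii) {\it The $H^2\times H^1$ norm.} By \eqref{E1}, $\int_0^\infty D\le C_B$. Hence $D(t_2)\le1$ at some time $t_2\in[t_1,t_1+C_B]$, and then $E_1(t_2)\le C$. Apply \eqref{E1} again from $t_2$. It shows that \eqref{H2} holds on $[t_2,\infty)$, with $R$ independent of $B$.

(iii) {\it The fractional norm.} Translate time so that $t_2=-1$, and take $h_0=1$. Put $y_j=\int_j^{j+1}Y^-$ and $z_j=y_j+y_{j+1}$. By Theorem \ref{main}, $z_0\le C_B$. Note that $\int_j^{j+1}Y^+\le z_j$.

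Average \eqref{fracineq} over initial times in $[j,j+1]$ and final times in $[n,n+1]$, where $n\ge j+2$. With \eqref{Dsigma} this gives $\sum_{i=j+2}^ny_i\le C(z_j+n-j)$. Therefore
\begin{equation}\label{datko}
\sum_{i=j}^{j+k-1}z_i\le C_1(z_j+k)\qquad(j\ge0,\ k\ge1).
\end{equation}
Fix $k\ge2C_1^2$. Some $i\in[j,j+k-1]$ has $z_i\le C_1(z_j/k+1)$. Applying \eqref{datko} from this $i$ gives $z_{j+k}\le\frac12z_j+C$. Iterating, and using \eqref{datko} for the indices in between, we find $z_j\le C$ for all $j\ge C_B$.

(iv) {\it The norm of $\X$.} By Lemma \ref{spacetime}, $\int_j^{j+1}\Lambda_\eps^2\le C$ for $j\ge C_B$. At the first such $j$ we have $E_2\le C_B$, by Theorem \ref{main}. The lemma now follows from \eqref{E2} with $\kappa=0$ and from \eqref{elliptic}.
\end{proof}

Let $\mathscr B$ be the closure in $\H$ of $\bigcup_{t\ge0}S(t)\mathscr B_0$. It is a bounded subset of $\X$ and is compact in $\H$. It is positively invariant by \eqref{lip}. On this set the semigroup is quasi-stable in the sense of Chueshov and Lasiecka \cite{CL}.

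\begin{lemma}[Quasi-stability]\label{quasi}
The difference $\xi$ of two solutions with data in $\mathscr B$ satisfies
\begin{equation}\label{qs}
\|(\xi,\xi_t)(t)\|_\H^2\le Ce^{-ct}\|(\xi,\xi_t)(0)\|_\H^2+C\sup_{[0,t]}\|\xi\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
In \eqref{diff} the coefficient $\beta$ is bounded. By \eqref{gamma0},
\[
\beta-\tfrac12\rho_t\ge C_*\big(1+\tfrac14(|v|+|\tilde v|)\big)-2K(|v|+|\tilde v|)\ge1 .
\]
Also $\|\mathcal R_0\|\le C\|\xi\|^{1/2}\|\nabla\xi\|^{1/2}$. Test \eqref{diff} with $\xi_t+\eta\xi$, with $\eta>0$ small. The functional
\[
\mathcal E=\int_\Omega\big(\tfrac12\rho\xi_t^2+\tfrac12|\nabla\xi|^2+\eta\rho\xi\xi_t\big)\asymp\|(\xi,\xi_t)\|_\H^2
\]
then satisfies $\mathcal E'+c\mathcal E\le C\|\xi\|^2$, and \eqref{qs} follows.
\end{proof}

\begin{thm}[Global attractor]\label{attr}
Assume {\rm({\bf R})}, {\rm({\bf G})}, {\rm({\bf F})} and \eqref{M}. There is $\gamma_0$, depending only on $g,\rho_1,K,M$, with the following property. For every $\gamma\ge\gamma_0$ and every $\phi\in H^1(\Omega)$, the semigroup $S(t)$ has a global attractor $\mathscr A$. Its fractal dimension in $H^s\times H^{s-1}$ is finite for $1\le s<3$.
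\end{thm}
\begin{proof}
The set $\mathscr B$ is absorbing, positively invariant and compact in $\H$, and each $S(t)$ is continuous on it. So $\mathscr A=\bigcap_{t\ge0}S(t)\mathscr B$ is compact and invariant, and it attracts the bounded subsets of $\X$ in the norm of $\H$.

Choose $t_*$ so that $Ce^{-ct_*}\le1/8$ in \eqref{qs}. Consider a subset of $\mathscr A$ of diameter at most $r$ in $\H$. By \eqref{lip}, its trajectories lie in a ball of radius $Cr$ in $C([0,t_*];H^1_0)\cap C^1([0,t_*];L^2)$. This space embeds compactly in $C([0,t_*];L^2)$. So the subset splits into at most $n_0$ pieces on each of which the last term of \eqref{qs} is at most $r^2/8$, where $n_0$ depends neither on the subset nor on $r$. The image of each piece under $S(t_*)$ has diameter at most $r/2$. Since $S(t_*)\mathscr A=\mathscr A$, the fractal dimension of $\mathscr A$ in $\H$ is at most $\log_2n_0$.

On $\mathscr B$ the identity map is H\"older continuous from $\H$ to $H^s\times H^{s-1}$. This gives the remaining assertions.
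\end{proof}

\section{Blow-up for subquadratic damping}
We now show that the order of the damping cannot be taken below $2$. The argument for the variational equation adapts that of Glassey, Hunter and Zheng \cite{GHZ}.

\begin{thm}[Blow-up]\label{blow}
Assume {\rm({\bf R})}, and let $f=0$, $\phi=0$ and $\gamma=0$. Let $g\in C^2(\R)$ satisfy $g(s)s\ge0$ and $g(s)=o(s^2)$ as $|s|\to\infty$. Suppose that $b$ is a nonzero constant, or that $b=\rho'/2$ and $\rho$ is not constant. Then for every $T>0$ there are compactly supported data in $\X$ for which \eqref{eq1} has no regular solution on $[0,T]$.
\end{thm}
\begin{proof}
Let $c=\rho^{-1/2}$ and $c_1=\rho_0^{-1/2}$. We may assume that $B(0,4r)\subset\Omega$ and $T\le r/c_1$. We take data that depend only on $x_1$ in $B(0,3r)$, and suppose that a regular solution exists on $[0,T]$.

Apply the energy estimate for \eqref{diff}, on truncated cones, to $u$ and its small translates in $x_2,x_3$. It shows that $u$ depends only on $(t,x_1)$ in the cone $|x|<3r-c_1t$. In particular $u$ is $C^2$ there.

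If $b$ is a nonzero constant, take data that are constant in $B(0,3r)$. By the same argument $u=u(t)$ in the cone, and $\rho v'=-bv^2-g(v)$. This blows up before $T$ when $-bv(0)$ is large.

Now let $b=\rho'/2$. Changing the sign of $u$ if necessary, fix $u_*$ with $c'(u_*)>0$. Write $x$ for $x_1$ and put $Z_\pm=\sqrt\rho\,u_t\pm u_x$. The equation gives
\begin{gather}
(\p_t\mp c\p_x)Z_\pm=\tfrac14c'(u)(Z_\pm^2-Z_\mp^2)-c\,g(u_t),\label{ric}\\
(Z_+^2+Z_-^2)_t+\big(c(Z_-^2-Z_+^2)\big)_x=-4g(u_t)u_t\le0 .\label{flux}
\end{gather}
Take $\zeta\in C_c^\infty(\R)$ with $\zeta'(0)=1$, and in $B(0,3r)$ let
\[
u_0=u_*+\eps^3\zeta(x/\eps^4),\qquad u_1=c(u_0)\p_xu_0 .
\]
At $t=0$ we then have $Z_-=0$, $Z_+(0)=2/\eps$ and $\int Z_+^2\td x=O(\eps^2)$.

Let $x(t)$ solve $x'=-c(u)$, $x(0)=0$. Integrate \eqref{flux} over the region $-2r+c_1t<x<x(t)$. The flux through the left side has a favorable sign, so
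\[
\int_0^TZ_-^2(t,x(t))\td t\le C\eps^2 .
\]
Along $x(t)$ we have $\frac{\rm d}{{\rm d}t}u=cZ_-$. Hence $u=u_*+O(\eps)$ and $c'(u)\ge c'(u_*)/2$ there. Since $g(s)=o(s^2)$, \eqref{ric} gives
\[
\frac{\rm d}{{\rm d}t}Z_+\ge c_0Z_+^2-C(1+Z_-^2),
\]
with $c_0>0$ and $C$ independent of $\eps$. Thus $Z_+(t)\ge2/\eps-C+c_0\int_0^tZ_+^2$. For small $\eps$, $Z_+$ becomes infinite in time $O(\eps)$, which is a contradiction.
\end{proof}

In the variational case $u$ stays close to $u_*$ along the characteristic while its derivatives become infinite. This is the kind of singularity that Theorem \ref{main}(ii) excludes for $2<m<3$.

\section{Summary}
Nonlinear damping was known to control fast-growing sources in semilinear wave equations. We have shown that it can also control a nonlinear principal part in three dimensions. Friction of order $2<m<3$ excludes shocks and cusps for data of any size. Under \eqref{M} it gives global regular solutions and, together with a fixed amount of linear friction, a finite-dimensional attractor. Subquadratic friction does not prevent blow-up. The upper bound $m<3$ comes from the method, and cubic damping is the first case beyond it.

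\end{document}
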